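\documentclass[11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GammaL}{\Gamma L}
\newcommand{\dll}{\mathrm{dl}^*}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{On the two-point stabilizers of finite primitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finite primitive group has two distinct points whose pointwise stabilizer $H$ is such that $H^{(c)}$ is perfect, where $c$ is an absolute constant. This confirms a conjecture of Medina Capilla and Sabatini, and extends their theorem on almost simple and perfect groups to all primitive groups.
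\end{abstract}

\maketitle

\section{Introduction}

Fixing a few points in a primitive group need not make the stabilizer small, but it can restrict its structure. Lisi and Sabatini \cite{LS25} showed that a primitive solvable group has two points whose pointwise stabilizer has derived length at most $9$. Sabatini \cite[Th.~1.5]{Sab26} obtained an absolute bound assuming only that the point stabilizer is solvable. For arbitrary stabilizers, one asks instead how soon the derived series stops. Let $\dll(H)$ be the least $n$ such that $H^{(n)}$ is perfect. Medina Capilla and Sabatini \cite[Th.~1.1, 1.3]{MS26} proved that $\dll(G_\alpha)\le 10$ when the primitive group $G$ is almost simple or perfect. They conjectured \cite[Conj.~1.4]{MS26} that an absolute bound holds in every primitive group if a second point may be fixed.

In this paper we prove their conjecture. They allow the two points to coincide, but this turns out to be unnecessary.

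\begin{theorem}\label{thMain}
There is an absolute constant $c$ such that every finite primitive group $G$ of degree at least $2$ has two distinct points $\alpha,\beta$ with $(G_{\alpha,\beta})^{(c)}$ perfect.
\end{theorem}

Neither the second point nor primitivity can be dropped:

\begin{example}
Let $S$ be a transitive solvable group of large derived length. In the product action of $\Sym(5)\wr S$, which is primitive, a point stabilizer maps onto $S$. In the imprimitive action of $S\wr C_3$, every two-point stabilizer is solvable and contains a copy of $S$.
\end{example}

Most of the work goes into the affine and product cases, where we obtain the following.

\begin{theorem}\label{thSets}
There are absolute constants $c$ and $k$ with the following properties.
\begin{itemize}
\item[(i)] Every irreducible group $H\le\GL_n(q)$ has a non-zero vector $v$ with $\dll(H_v)\le c$.
\item[(ii)] Every finite transitive group has a set-stabilizer $S$ with $\dll(S)\le c$.
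\item[(iii)] Every finite transitive group has a $k$-coloring whose stabilizer has perfect derived subgroup.
\end{itemize}
\end{theorem}

For solvable groups, (ii) is due to Babai \cite{Bab22}, and the sharp constant to Sabatini \cite{Sab26}. In (iii) we cannot ask for a perfect stabilizer, as $\Sym(n)$ with $n>k$ shows.

The difficulty is that $\dll$ can increase on passing to a subgroup, so it is not enough to place a stabilizer inside a well-behaved group. We also bound it from below. We first construct a direct product $R$ of alternating groups of odd degree, and then a point that is fixed by $R$ and by little else. Using inequivalent colorings of a block as new colors is a standard device \cite{Ser96,Bab22,Sab26}, and linked alternating factors along a chain of block systems are used in \cite{DHM18}. Our treatment of primitive linear groups follows the general pattern of \cite{LS02}.

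The proof depends on the Classification of the Finite Simple Groups. We have not computed $c$, and our argument would give a large value. The best constant in Theorem~\ref{thMain} is at least $7$ \cite[Ex.~4.2]{MS26}, and it is not known even for solvable groups.

\section{Preliminaries}

\subsection{Derived lengths}

All groups are finite. Unless stated otherwise, \emph{bounded} and \emph{large} refer to absolute constants. Let $G^{(\infty)}$ be the last term of the derived series of $G$. Let $\lambda(G)$ be the largest derived length of a solvable subgroup of $G$. Let $\mu(G)$ be the largest $n\ge5$ such that $\Alt(n)$ is a composition factor of $G$, or $0$ if there is none. We use the next lemma without further mention.

\begin{lemma}
Let $N\unlhd G$.
\begin{itemize}
\item[(i)] $\dll(G/N)\le\dll(G)\le\dll(N)+\dll(G/N)$, and $\dll(G)\le\lambda(G)$.
\item[(ii)] $\lambda$ does not increase on sections, $\lambda(G)\le\lambda(N)+\lambda(G/N)$, and $\lambda(G_1\times G_2)=\max_i\lambda(G_i)$. Moreover, $\mu(G)$ is bounded in terms of $\lambda(G)$.
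\item[(iii)] $\lambda(\GL_n(q))$ is bounded in terms of $n$. If $T$ is simple, then $\Out(T)$ is solvable of derived length at most $3$.
\end{itemize}
\end{lemma}
\begin{proof}
By \cite[Lem.~2.6]{MS26}, $G^{(\infty)}$ always has a solvable supplement. With \cite[Prop.~2.3]{MS26} and the fact that $\lambda(\Alt(n))\to\infty$, this gives (i) and (ii). For (iii), see \cite{New72} and \cite[Lem.~2.9]{MS26}.
\end{proof}

Recall also that a subdirect product of non-abelian simple groups is a direct product of such groups, and so is perfect.

\subsection{Permutation groups}

A group acting on a set $Y$ is a \emph{giant} on $Y$ if $|Y|\ge5$ and it induces $\Alt(Y)$ or $\Sym(Y)$.

\begin{lemma}\label{lemAtom}
Let $X$ be a giant on $Y$. There is a unique smallest normal subgroup $J$ of $X$ acting non-trivially on $Y$. It is perfect, it induces $\Alt(Y)$, and its kernel on $Y$ is its only maximal normal subgroup. If $X$ is also a giant on $Y'$ and $|Y'|=|Y|\ge7$, then the two actions are equivalent or $J$ is trivial on $Y'$.
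\end{lemma}
\begin{proof}
If two normal subgroups are non-trivial on $Y$, then so is their commutator. Hence $J$ exists and is perfect. The corresponding subgroup of $J$ is normalized by $X$, so it equals $J$. Thus every proper normal subgroup of $J$ is trivial on $Y$. Finally, if the kernel of $X$ on $Y'$ is non-trivial on $Y$, then it contains $J$. Otherwise the two kernels coincide, and the actions are equivalent.
\end{proof}

We call $J$ the \emph{atom} of $X$ on $Y$.

\begin{lemma}\label{lemReg}
There is a constant $m^*\ge100$ such that a primitive group of degree $m>m^*$ which is not a giant has at least $m$ regular orbits on subsets of size less than $m/2$.
\end{lemma}
\begin{proof}
The proportion of subsets with trivial stabilizer tends to $1$ as $m\to\infty$ \cite{Cam86}, and the group has order less than $50m^{\sqrt m}$ \cite{Mar02}.
\end{proof}

\subsection{Finite simple groups}

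A subgroup $A$ of a group $T$ is \emph{$b$-ample} if $A$ is perfect and $\lambda(X/\langle A^X\rangle)\le b$ whenever $A\le X\le T$.

\begin{lemma}\label{lemAmple}
Let $Q\le M$ be normal subgroups of $Y$ with $M/Q=T_1\times\dots\times T_s$, and let $S\le Y$. If the image of $S\cap M$ in $M/Q$ contains a $b$-ample subgroup of each $T_j$, then $\dll(S)\le\lambda(Q)+b+\lambda(Y/M)$.
\end{lemma}
\begin{proof}
Let $\bar S$ be this image and $S_j$ its projection to $T_j$. The $j$th ample subgroup has the same normal closure $B_j$ in $\bar S$ and in $S_j$. Now $\prod B_j$ is perfect, and $\bar S/\prod B_j$ embeds in $\prod S_j/B_j$. So $\dll(\bar S)\le b$.
\end{proof}

For classical groups we use the notation of \cite{KL90}. A \emph{natural subgroup of corank $k$} in $\Alt(n)$ is a conjugate of $\Alt(n-k)$. In a classical group $\Omega(V)$, or in its simple quotient, it is a subgroup $\Omega(U)$ acting trivially on $U'$, where $V=U\oplus U'$ and $\dim U'=k$. If there is a form, we require $U$ to be non-degenerate and $U'=U^\perp$.

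\begin{lemma}\label{lemNat}
For every $k$ there is $b(k)\ge100$ such that, if $T$ is $\Alt(n)$ or a simple classical group of dimension $n$, with $n\ge b(k)$, then the natural subgroups of corank at most $k$ are $b(k)$-ample in $T$.
\end{lemma}
\begin{proof}
Let $A$ be such a subgroup, let $A\le X\le T$, and put $M=\langle A^X\rangle$. We may assume that $n$ is large in terms of $k$. If $T=\Alt(n)$, then $M$ is the alternating group on an $X$-orbit of length at least $n-k$, so $X/M$ embeds in $C_2\times\Sym(k)$.

In the classical case we work in $\GL(V)=\GL_n(q)$. By Zsigmondy's theorem and the order formulas, there is $e\ge n-k-2>n/2$ such that $|A|$ is divisible by a prime $r$ modulo which $q$ has order $e$. Let $P$ be a Sylow $r$-subgroup of $M$. Then $V=[V,P]\oplus C_V(P)$, where $[V,P]$ has dimension $e$, and $P$ acts on $[V,P]$ as an irreducible cyclic group. So $N_X(P)\le\GammaL_1(q^e)\times\GL_{n-e}(q)$, and we conclude by the Frattini argument $X=MN_X(P)$.
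\end{proof}

A non-abelian simple group is \emph{big} if it is $\Alt(n)$, or classical of dimension $n$, with $n\ge b(10)$. The \emph{standard} subgroups of a big group are its natural subgroups of corank $10$, where $U'$ is a sum of five hyperbolic planes if there is a form. For the other simple groups $\lambda$ is bounded, and we declare the trivial subgroup to be standard. In all cases the standard subgroups form one conjugacy class, invariant under automorphisms. They centralize non-trivial elements, and they are $b_0$-ample for an absolute constant $b_0$. A standard subgroup of a quasisimple group $C$ is $A^{(\infty)}$, where $A/Z(C)$ is standard in $C/Z(C)$.

\section{Subgroups of wreath products}\label{sec3}

An action of a group $L$ on a finite set $W$ is \emph{$a$-admissible} if $L$ has normal subgroups $E\le D$ with the following properties.
\begin{itemize}
\item[(A1)] $E$ is a (possibly empty) product of components of $L$, and $\lambda(D/E)\le a$.
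\item[(A2)] Let $E_1\unlhd L$ be any product of components of $E$. Call $w\in W$ \emph{good} if $L_w\le D$ and $L_w$ contains a standard subgroup of each component of $E_1$. Then $L$ has at least $\max\{2,\mu(L/E_1)/a\}$ orbits of good points.
\end{itemize}
For $H\le L\wr\Sym(\Gamma)$ and $\omega\in\Gamma$, let $\pi_\omega\colon H_\omega\to L$ be the projection to the coordinate $\omega$.

\begin{theorem}\label{thWreath}
Let the action of $L$ on $W$ be $a$-admissible. Let $H\le L\wr\Sym(\Gamma)$ be transitive on $\Gamma$, with each $\pi_\omega$ surjective. Then $H$ has at least two orbits of points $x\in W^\Gamma$ such that $\dll(H_x)$ is bounded in terms of $a$.
\end{theorem}

The proof occupies this section. We may assume that $a$ is an integer and $a\ge m^*$.

\subsection{Notation}

The projections of $H\cap E^\Gamma$ are normal in $L$, so this group is, modulo its center, a subdirect product of non-abelian simple groups. Hence $N=(H\cap E^\Gamma)'$ is a central product of quasisimple groups, and $N\unlhd H$. The group $E_1=\pi_\omega(N)$ is a product of components of $E$, is normal in $L$, and does not depend on $\omega$. Each of its components is the image of exactly one component of $N$. We use (A2) for this $E_1$.

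Take a maximal chain of block systems $\Gamma_0=\{\Gamma\},\Gamma_1,\dots,\Gamma_h=\Gamma$, viewed as the levels of a rooted tree. For $v\in\Gamma_i$ with $i<h$, the group $H_v$ is primitive on the set $Y_v$ of children of $v$. Let $m_i=|Y_v|$, and let $K_i$ be the kernel of $H$ on $\Gamma_i$. The group $H$ acts faithfully on $L\times\Gamma$, and we write $\Lambda_v=L\times v$ for the part of this set lying over the block $v$.

Level $i<h$ is \emph{full} if $K_i$ is a giant on $Y_v$ for $v\in\Gamma_i$. Define
$$\mu_h=\max\{m^*,\mu(L/E_1)\},\qquad
\mu_i=\begin{cases}\mu_{i+1}&\text{if level $i$ is full,}\\ \max\{\mu_{i+1},m_i\}&\text{otherwise.}\end{cases}$$
Level $i$ is \emph{wide} if it is full and $m_i\ge\mu_{i+1}+5$.

\subsection{A product of alternating groups}

The first part of the next lemma is a splitting result in the spirit of \cite{BS92}.

\begin{lemma}\label{lemSplit}
Let $J$ be a permutation group on a disjoint union $\bigsqcup_{y\in Y}B_y$, permuting the sets $B_y$, with $|Y|\ge10$. Suppose that, for each $y$, the pointwise stabilizer of $B_y$ is a giant on $Y\setminus\{y\}$.
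\begin{itemize}
\item[(i)] The union can be identified with $B\times Y$ so that $J$ contains the group $A=\Alt(Y)$ acting on the second coordinate.
\item[(ii)] Let $M\le\Sym(B)^Y$ be normalized by $A$, and let $Z\subset Y$ with $|Y\setminus Z|\ge2$. For $g\in M$ and $y_0\in Y$, some element of $g[M,A]$ has the entry $g_{y_0}$ at every position of $Z\cup\{y_0\}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $J(\Delta)$ be the subgroup fixing $B_y$ pointwise for all $y\notin\Delta$. We show by downward induction that $J(\Delta)$ is a giant on $\Delta$ for $5\le|\Delta|<|Y|$. The first case is the hypothesis. Given distinct $y_1,y_2\notin\Delta$, let $P_i$ be the stabilizer of $y_i$ in $J(\Delta\cup\{y_i\})$. Then $[P_1,P_2]$ lies in $J(\Delta)$ and induces $\Alt(\Delta)$.

Take $5$-sets with $\Delta_1\cap\Delta_2=\{y\}$, and elements $g_i\in J(\Delta_i)$ moving $y$. Their supports meet exactly in $B_y$, which both move off itself. So $t_3=[g_1,g_2]$ has order $3$, permutes three sets cyclically, say $B_1,B_2,B_3$, and fixes all other points. For each further $j\in Y$, conjugate $t_3$ by an element of $J(Y\setminus\{1,2\})$ taking $3$ to $j$, and call the result $t_j$. All the $t_j$ induce the same bijection $B_1\to B_2$. Identify $B_2$ and $B_j$ with $B_1$ through $t_j$ and $t_j^2$. Then the $t_j$ become the cycles $(1\,2\,j)$, which generate $A$.

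(ii) Let $s=g_z^{-1}g_{y_0}$ with $z\ne y_0$. The commutator of $g$ with a suitable $3$-cycle has at most three non-trivial entries, and one of these three entries is $s$. Take a further commutator with a $3$-cycle meeting the three positions only in that of $s$. We get an element of $[M,A]$ with entries $s$ and $s^{-1}$ in two positions, and $1$ elsewhere. By $2$-transitivity the two positions are arbitrary. Now fix $f\notin Z\cup\{y_0\}$, and for each $z\in Z\setminus\{y_0\}$ multiply $g$ by the element with $g_z^{-1}g_{y_0}$ at $z$ and its inverse at $f$.
\end{proof}

\begin{proposition}\label{propR}
There are pairwise commuting subgroups $R_i\le K_i$, trivial unless level $i$ is wide, with the following properties, where $R=\prod_{i<h} R_i$.
\begin{itemize}
\item[(i)] If level $i$ is wide, then $R_i$ is a direct product of alternating groups. For each $v\in\Gamma_i$ exactly one factor is non-trivial on $\Lambda_v$. It acts on $Y_v$ as $\Alt(Z_v)$, where $|Z_v|$ is odd and $|Y_v\setminus Z_v|\in\{2,3\}$.
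\item[(ii)] For $u\in\Gamma_{i+1}$, the stabilizer $(R_i)_u$ is trivial on $\Lambda_u$.
\item[(iii)] $\pi_\omega(C_N(R))=E_1$ for all $\omega\in\Gamma$.
\end{itemize}
\end{proposition}
\begin{proof}
We construct subgroups $H=X_0\ge\dots\ge X_h$ with $R_i\le X_i\le K_i$, such that $X_{i+1}$ centralizes $R_i$ and
\begin{equation}\label{eqX}
X_i\cap M\text{ and }M\text{ induce the same group on }\Lambda_v
\end{equation}
for all $v\in\Gamma_i$ and all $M\unlhd H$ with $M\le K_i$. Taking $i=h$ and $M=N$ will give (iii). If level $i$ is not wide, put $X_{i+1}=X_i\cap K_{i+1}$. Suppose that it is wide, and write $X=X_i$.

\smallskip\noindent\textbf{Claim.} \emph{Let $u\in\Gamma_{i+1}$ and $I\unlhd X_u$ with $I\not\le K_{i+1}$. Suppose that $I$ has a unique maximal normal subgroup, with quotient $\Alt(n)$, where $n>\mu_{i+1}$. Then $I$ is trivial on $\Lambda_u$.}
\smallskip

Note that $I$ is perfect and is not a product of two proper normal subgroups, and that every non-trivial quotient of $I$ maps onto $\Alt(n)$. We go down the tree from $u$. Let $w\in\Gamma_j$ be $u$ or a descendant of $u$, and suppose that $I$ fixes $w$, so that $I\unlhd X_w$.

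Let $j<h$. If level $j$ is not full, then $m_j\le\mu_{i+1}<n$, so $I$ is trivial on $Y_w$. If it is full, then $X\cap K_j$ is a giant on $Y_w$ by \eqref{eqX}. Suppose that $I$ is non-trivial on $Y_w$. Then both $I$ and its proper normal subgroup $I\cap K_j\ge[I,X\cap K_j]$ induce $\Alt(Y_w)$. So $I$ is the product of $I\cap K_j$ and its kernel on $Y_w$, a contradiction.

Let $j=h$. By \eqref{eqX}, $\pi_w(X_w)=\pi_w((K_i)_w)\unlhd L$, so $\pi_w(I)$ is subnormal in $L$. As $n>\mu(L/E_1)$, we get $\pi_w(I)\le E_1=\pi_w(X\cap N)$. Hence $\pi_w(I\cap N)\ge\pi_w([I,X\cap N])=\pi_w(I)$. Since $I\cap N\ne I$, this forces $\pi_w(I)=1$ as before. The claim is proved.

By \eqref{eqX}, $X$ is a giant on $Y_v$ for all $v\in\Gamma_i$. Partition $\Gamma_i$ according to the equivalence of these actions, and fix a class $\mathcal C$. Identify the $X$-sets $Y_v$, for $v\in\mathcal C$, with one set $Y$. Let $B_y$ be the union of the $\Lambda_u$ over the vertices $u$ identified with $y\in Y$. Let $J$ be the atom of $X$ on $Y$. By Lemma~\ref{lemAtom}, $J$ fixes the children of each vertex of $\Gamma_i\setminus\mathcal C$, so by the claim it is supported on $\bigsqcup B_y$. The atom of $X_y$ on $Y\setminus\{y\}$ lies in $J_y$, and by the claim it is trivial on $B_y$. So Lemma~\ref{lemSplit}(i) gives a subgroup $A_{\mathcal C}=\Alt(Y)$ of $J$. Choose $Z\subset Y$ of odd size with $|Y\setminus Z|\in\{2,3\}$, and let $R_{\mathcal C}=\Alt(Z)\le A_{\mathcal C}$.

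Different classes give disjoint supports, so $R_i=\prod_{\mathcal C}R_{\mathcal C}$ satisfies (i) and (ii). Let $X_{i+1}$ be the centralizer of $R_i$ in $X\cap K_{i+1}$. To check \eqref{eqX}, let $M\unlhd H$ with $M\le K_{i+1}$, let $u\in\Gamma_{i+1}$, and let $g\in X\cap M$. The group $[X\cap M,A_{\mathcal C}]$ lies in $X\cap M$ and is supported on the sets $B_y$ of the class $\mathcal C$. By Lemma~\ref{lemSplit}(ii) we can multiply $g$ by an element of this group to make it commute with $R_{\mathcal C}$, without changing its action on $\Lambda_u$. Doing so for each class gives an element of $X_{i+1}\cap M$, as required.
\end{proof}

Put $Z_v=\varnothing$ on the levels that are not wide. By (ii) and induction on $i$, the stabilizer of $v\in\Gamma_i$ in $R_0\cdots R_{i-1}$ is trivial on $\Lambda_v$. Therefore
\begin{equation}\label{eqR}
R_v\text{ induces }\Alt(Z_v)\text{ on }Y_v,\qquad\text{and}\qquad\pi_\omega(R_\omega)=1\text{ for }\omega\in\Gamma.
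\end{equation}
Also $R$ permutes the sets $Z_v$, because $R_i\unlhd R$.

By (iii), $C_N(R)$ induces all inner automorphisms on each component $C$ of $N$. So $N_R(C)$ acts trivially on $C/Z(C)$. We can thus choose a standard subgroup in each component of $N$ in an $R$-invariant way. Let $N^0$ be the product of these subgroups.

\subsection{Colors}

The \emph{colors} of level $h$ are the orbits of good points of $W$. Going up the tree, we define $\kappa_i$ colors for level $i$. Each of them is \emph{encoded} by a family of colorings of the sets $Y_v$, $v\in\Gamma_i$, with the colors of level $i+1$. These families are disjoint and $H$-invariant. With one exception in (b), the color encoded depends only on the multiset of colors used.

Write $\kappa=\kappa_{i+1}$, $\mu=\mu_{i+1}$ and $m=m_i$. Level $i$ is \emph{rough} if $\kappa<\mu+5$, and \emph{fine} otherwise. We maintain the inequalities $\kappa_i\ge2$ and $\mu_i\le a\kappa_i$, which hold for $i=h$ by (A2). For a rough level there are three cases.

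\begin{itemize}
\item[(a)] \emph{The level is wide.} The new colors are the $\kappa^2$ multisets given by the colorings that are constant on $Z_v$ and on $Y_v\setminus Z_v$.

\item[(b)] \emph{The level is not full, and $m>\mu$.} If $H_v$ is a giant on $Y_v$, then $K_i=K_{i+1}$, and we take all $\binom{m+\kappa-1}{m}$ multisets. Otherwise Lemma~\ref{lemReg} gives $\kappa(\kappa-1)m$ regular orbits on the colorings of $Y_v$ that use two colors. We take their $H$-translates as the families.

\item[(c)] \emph{The remaining case.} Here $m\le\mu+4\le(a+2)\kappa$. If $\kappa\le3$, we take all multisets. If $\kappa\ge4$, let $j=\min\{m,\lfloor\kappa/2\rfloor\}$. For each of the $\binom\kappa j$ sets of $j$ colors, we take one multiset using these colors as evenly as possible. In both cases every color class has size at most $3a+6$.
\end{itemize}

In each case $\kappa_i\ge3\kappa/2$. In (a) and (c) we have $\mu_i=\mu$. In (b) we have $\kappa_i>m=\mu_i$, and even $\kappa_i\ge\mu_i+5$ if $\kappa\ge3$. For a fine level there are two cases.

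\begin{itemize}
\item[(d)] \emph{The level is full, or $m\le\mu$.} Put $\kappa_i=\kappa$, and identify both sets of colors with $\mathbb Z/\kappa\mathbb Z$. A coloring encodes $\gamma$ if the set of colors used is $\{\gamma,\gamma+1,\dots,\gamma+r-1\}$ for some $1\le r<\kappa$. So any partition of $Y_v$ into fewer than $\kappa$ parts can be colored, with distinct colors, to encode any given color.

\item[(e)] \emph{The level is not full, and $m>\mu$.} Put $\kappa_i=m+5$. Fix two special colors, and choose $m+5$ pairs $(r,s)$ with $0\le r,s\le m/6$. A coloring encodes $(r,s)$ if it uses the special colors $r$ and $s$ times respectively. By recoloring inside the largest part, any partition of $Y_v$ into at most three parts can be refined to a coloring that encodes any given color.
\end{itemize}

In both cases $\kappa_i\ge\mu_i+5$, so every level above a fine level is fine. Say that the levels $0,\dots,k-1$ are fine and the levels $k,\dots,h-1$ are rough. Apart from the lowest and the highest, each rough level is of kind (a) or (c). Such a level multiplies the ratio $\kappa/(\mu+5)$, which lies in $[1/(a+3),1)$, by at least $3/2$. Hence
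\begin{equation}\label{eqRough}
h-k\le3+\log_{3/2}(a+3).
\end{equation}

\subsection{The point $x$}

Give the root any color. We color the tree from the top, in an $R$-invariant way, so that the coloring of each $Y_v$ encodes the color of $v$. Let $\Sigma_i\ge R$ be the stabilizer in $H$ of the coloring of the levels $0,\dots,i$. We also require that
\begin{equation}\label{eqFine}
(\Sigma_{i+1})_v\text{ fixes }Y_v\setminus Z_v\text{ pointwise}\qquad(v\in\Gamma_i,\ i<k).
\end{equation}
It is enough to color $Y_v$ in an $R_v$-invariant way for one $v$ in each $R$-orbit, and then to translate by $R$. By \eqref{eqR}, $R_v$-invariant means constant on $Z_v$. So there is nothing more to do on rough levels.

In case (d), we use the partition into $Z_v$ and singletons. It has at most four parts if the level is wide, and $m\le\mu+4<\kappa$ parts otherwise. In case (e), it suffices to find a $3$-coloring of $Y_v$ that is preserved by no non-trivial permutation induced by $G=(\Sigma_i)_v$. If $H_v$ is not a giant on $Y_v$, we use Lemma~\ref{lemReg}. Otherwise $K_i$ is trivial on $Y_v$, and we show that $G$ induces a $2$-group on $Y_v$.

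Consider $G_j=(G\cap K_j)/(G\cap K_{j+1})$ for $j<i$. By \eqref{eqFine} it embeds in $\prod_{u\in\Gamma_j}\Sym(Z_u)$, so it is trivial unless level $j$ is wide. In that case $G\cap K_j$ contains the stabilizer in $R_j$ of the ancestor of $v$ in $\Gamma_{j+1}$, by Proposition~\ref{propR}(ii). So $G_j$ induces on each $Z_u$ an alternating or symmetric group of degree $|Z_u|$ or $|Z_u|-1$, and
$$|Z_u|-1\ge m_j-4>\mu_{j+1}\ge\mu_i\ge m_i.$$
Thus every composition factor of $G/(G\cap K_i)$ is $C_2$ or an alternating group of degree greater than $|Y_v|$, and $G$ induces a $2$-group on $Y_v$. Every permutation $2$-group has a $3$-coloring with trivial stabilizer. Indeed, an iterated wreath product of copies of $C_2$ has three inequivalent ones, by induction and $\binom32=3$. This completes the coloring.

Now take one leaf $\omega$ in each $R$-orbit. The color of $\omega$ is an orbit of good points, and $\pi_\omega(N^0)$ is a product of standard subgroups, one in each component of $E_1$. All such products are conjugate in $E_1$, so the orbit contains a point $x_\omega$ fixed by $\pi_\omega(N^0)$. By \eqref{eqR}, these choices extend to a point $x\in W^\Gamma$ fixed by $R$. Since $R$ normalizes $N^0$, the point $x$ is also fixed by $N^0$.

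The point $x$ determines the colors of the leaves, and hence all the colors, in an $H$-equivariant way. So $\Sigma=H_x$ satisfies
$$RN^0\le\Sigma\le\Sigma_h,$$
and different colors of the root give points in different $H$-orbits. As $\kappa_0\ge2$, it only remains to bound $\dll(\Sigma)$.

\subsection{The stabilizer of $x$}

The oddness of the sets $Z_v$ is used in the following lemma.

\begin{lemma}\label{lemTop}
$\dll(\Sigma/(\Sigma\cap K_k))\le1$.
\end{lemma}
\begin{proof}
Choose a cycle of full length in each alternating factor of $R$, and let $Q$ be the group they generate. It has odd order. By \eqref{eqFine} and induction on $i$, the groups $Q$ and $\Sigma$ have the same orbits on $\Gamma_i$ for $i\le k$.

Let $i<k$, let $G$ be the group induced by $\Sigma$ on $\Gamma_{i+1}$, and let $M$ be its kernel on $\Gamma_i$. We show by induction on $i$ that $G'$ is perfect. We may assume that $G'\le G^{(\infty)}M$, so it suffices to prove that $G'\cap M\le G^{(\infty)}$. If level $i$ is not wide, then $M=1$.

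Otherwise $M\le\prod_v\Sym(Z_v)$, and $M$ contains the image of $R_i$. So $M_0=M\cap\prod_v\Alt(Z_v)$ is a subdirect product, and is perfect. Taking signs embeds $M/M_0$ in the permutation module $\F_2^{\Gamma_i}$. Let $g\in G'\cap M$ have image $\bar g$. For every $G$-orbit $O$ on $\Gamma_i$, the set $\bigcup_{v\in O}Z_v$ is $G$-invariant, so $g$ is even on it. Thus $\bar g$ has coordinate sum zero on each $Q$-orbit, and $\sum_{s\in Q}\bar g^s=0$. As $|Q|$ is odd,
$$\bar g=\sum_{s\in Q}(\bar g-\bar g^s).$$
Hence $g\in[M,Q]M_0$. This lies in $G^{(\infty)}$, because $Q\le R$ and $R$ is perfect.
\end{proof}

Next let $G=(\Sigma\cap K_i)/(\Sigma\cap K_{i+1})$ for a rough level $i$. In case (b) we have $G=1$, and in case (c) we have $\dll(G)\le\lambda(\Sym(3a+6))$. In case (a), the group induced by $G$ on $Y_v$ contains $\Alt(Z_v)$. So it contains the alternating group on an orbit that omits at most three points. Then $G''$ is a subdirect product of these alternating groups, and $\dll(G)\le2$.

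Finally, $\Sigma\cap K_h\le D^\Gamma$ because the coordinates of $x$ are good, and $\lambda((H\cap D^\Gamma)/N)\le a+1$. Since $N^0\le\Sigma$, Lemma~\ref{lemAmple} gives $\dll(\Sigma\cap K_h)\le 1+b_0+(a+1)$. Adding these bounds and using \eqref{eqRough}, we obtain Theorem~\ref{thWreath}. \qed

\section{Linear groups}

\subsection{Quasisimple groups}

\begin{lemma}\label{lemQS}
Let $C\le\GL_d(q)$ be quasisimple and absolutely irreducible, with $d$ large, and let $T=C/Z(C)$. Then one of the following holds:
\begin{itemize}
\item[(i)] $|\Aut(T)|\le q^{\sqrt d}$, and every non-trivial conjugacy class of $T$ contains a generating set of size at most $d^{1/4}$;
\item[(ii)] $T$ is big, and a standard subgroup of $C$ fixes a non-zero vector.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that (i) fails. Since $d$ is large, $T$ is not sporadic. For (ii) we may extend scalars to the algebraic closure.

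Let $T=\Alt(n)$. Every non-trivial class contains a generating set of size at most $\log_2|T|$, so $d<(n\log_2n)^4$. Thus $n$ is large and $2d\le n^5$. Faithful modules for the double cover have dimension exponential in $n$ \cite[Sec.~5.3]{KL90}, so $C=T$. Our module is a summand of the restriction of an irreducible $\Sym(n)$-module of dimension at most $n^5$. By \cite[Th.~5]{Jam83}, for large $n$ such a module is, up to sign, $D^\tau$ for a partition $\tau$ with $\tau_1\ge n-5$. The diagram of $\tau$ has at least $n-10$ columns of length one. So the image of a polytabloid in $D^\tau$ is a non-zero vector fixed by $\Sym(n-10)$. The other summand, if there is one, is conjugate to our module under $\Sym(n)$, and (ii) follows.

Let $T$ be of Lie type over $\F_r$, of untwisted rank $\ell$. Then $\log|\Aut(T)|=O(\ell^2\log r)$, and every non-trivial class contains a generating set of size $O(\ell)$ \cite{GS03}. In cross characteristic, $\ell\log r=O(\log d)$ by the Landazuri--Seitz bounds \cite[Th.~5.3.9]{KL90}, and (i) holds. So the characteristics agree, and $\log r=O(\log q\log d)$ by \cite[Prop.~5.4.6, Rem.~5.4.7]{KL90}. The failure of (i) now gives $d\le\ell^5$. In particular $\ell$ is large and $T$ is a big classical group.

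By Steinberg's theorem, the module comes from an irreducible module for the simply connected algebraic group, with highest weight $\sum a_i\omega_i$ in the Bourbaki labeling. If $a_i\ne0$, then the Weyl orbit of this weight has size at least $\binom{\ell+1}{i}$ in type $A$, and at least $\min\{2^i\binom\ell i,2^{\ell-1}\}$ in the other types. Hence $a_i=0$ for $6\le i\le\ell-5$ in type $A$, and for $i\ge6$ otherwise. A highest weight vector is fixed by the subsystem subgroup on these nodes, which contains a standard subgroup.
\end{proof}

\subsection{Primitive linear groups}

\begin{proposition}\label{propLin}
There is an absolute constant $a$ such that the action of every primitive irreducible group $L\le\GL(W)$ on the finite vector space $W$ is $a$-admissible.
\end{proposition}
\begin{proof}
Let $\F=\F_q$ be a maximal $L$-invariant subfield of $\End(W)$ containing the scalars. From now on we work over $\F$, so $L\le\GammaL(W)$. Put $L_0=L\cap\GL(W)$. Every $L$-invariant $\F$-subalgebra of $\End(W)$ is central simple: it is semisimple by irreducibility, simple by primitivity, and central by the choice of $\F$.

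This applies to the span of the product of all components of $L$. The span of a single component $C$ is semisimple by Clifford's theorem, and its center centralizes all components. So it has the form $\End(U_C)$, with $U_C$ an absolutely irreducible $C$-module of dimension $d_C\ge2$. The spans of distinct components generate their tensor product.

Call $C$ \emph{special} if its action on $U_C$ satisfies Lemma~\ref{lemQS}(ii). Let $E=C_1\cdots C_s$ be the product of the special components with at most three $L$-conjugates. Then
$$W=U_1\otimes\dots\otimes U_s\otimes M,\qquad U_j=U_{C_j},$$
and each element of $L$ acts as a product of semilinear maps permuting the $U_j$ and preserving $M$. This gives a homomorphism $L\to\GammaL(M)/\F^\times$, with image $X$ and kernel $D_0\ge E$, say. The group $K=C_{L_0}(E)$ lies in $\GL(M)$. The quotient $L_0/EK$ embeds in $\Out(E)$ and has orbits of length at most $3$ on the components, so it is solvable of derived length at most $5$. Since $D_0\le L_0$ and $D_0\cap K$ consists of scalars, $\lambda(D_0/E)\le6$. Let $d=\dim M$.

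\smallskip\noindent\textbf{Claim.} \emph{If $d$ is large, then $X$ has at least $\max\{2,|X|\}$ regular orbits on the $1$-spaces of $M$.}
\smallskip

Let $\hat X$ be the preimage of $X$ in $\GammaL(M)$, and let $G=\hat X\cap\GL(M)$. For $g\in G$, let $\nu(g)$ be the codimension of the largest eigenspace of $g$ over $\overline\F$. Note that $\nu([g,y])\le2\nu(g)$. If $[g,y]$ is a non-trivial scalar, then $g$ is conjugate to a different multiple of itself, so $\nu(g)\ge d/2$.

Let $\Phi$ be the Fitting subgroup of $G$. Its abelian characteristic subgroups span commutative $L$-invariant algebras, so they consist of scalars. Hence $Z(\Phi)=\F^\times$ and $\Phi/\F^\times$ is abelian. Coset representatives of $\F^\times$ in $\Phi$ afford distinct characters of $\Phi$ under conjugation, so they are linearly independent and $|\Phi/\F^\times|\le d^2$. Thus $G$ induces at most $d^{4\log_2d+2}$ automorphisms on $\Phi$. If $g\in G$ does not centralize $\Phi$, then $g$ or some $[g,y]\in\Phi$ has a non-trivial scalar commutator, so $\nu(g)\ge d/4$.

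Since $G/\F^\times K$ is solvable, each component $C$ of $G$ lies in $K$, and so is a component of $L$ outside $E$. The product of the numbers $d_C$ is at most $d$, so there are $t\le\log_2d$ such components. If $d_C>d^{1/4}$, then $C$ has at most three conjugates. It is therefore not special, and it satisfies Lemma~\ref{lemQS}(i) on $U_C$. We deduce two facts for every $C$:
\begin{itemize}
\item $N_G(C)$ induces at most $q^{\sqrt d}$ automorphisms on $C$;
\item $\nu(y)\ge d^{3/4}$ for all $y\in C\setminus Z(C)$.
\end{itemize}
For $d_C\le d^{1/4}$, these hold because $|\GL(U_C)|\le q^{\sqrt d}$ and $M$ is a sum of $d/d_C$ copies of $U_C$. For $d_C>d^{1/4}$, the second holds because at most $d^{1/4}$ conjugates of $y$ generate $C$, which has no invariant $1$-space over $\overline\F$.

If $g\in G$ does not centralize every component, then some $[[g,y],y']$ is a non-central element of a component. The centralizer in $G$ of $\Phi$ and all the components is $\F^\times$. So $\nu(g)\ge d^{3/4}/4$ for every non-scalar $g\in G$, and for large $d$
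$$|X|\le\log_2q\cdot d^{4\log_2d+2}\cdot t!\,q^{t\sqrt d}\le q^{d^{2/3}}.$$
An element of $\hat X\setminus G$ fixes at most $q^{d/2}$ vectors. Hence the $1$-spaces with non-trivial stabilizer in $X$ cover at most $|X|\,q^{1+d-d^{3/4}/4}\le q^d/2$ vectors. There are thus at least $q^{d-1}/(2|X|)$ regular orbits, which proves the claim.

Put $D=D_0$ if $d$ is large enough for the claim, and $D=L$ otherwise. Then (A1) holds. Fix $E_1$ as in (A2), and consider non-zero vectors
$$w=u_1\otimes\dots\otimes u_s\otimes z,$$
where $u_j$ is fixed by a standard subgroup of $C_j$ and, if $d$ is large, $\langle z\rangle$ lies in a regular orbit of $X$. These vectors are good. For large $d$ they give at least $\max\{2,|X|\}$ orbits. For bounded $d$ the zero vector is also good, so there are at least two orbits.

This proves (A2) unless $n=\mu(L/E_1)$ is large and comes from some $C_j\not\le E_1$. In that case $C_j\cong\Alt(n)$, since in the double cover a standard subgroup contains the center. If $u\in U_j$ is fixed by $\Alt(B)$ with $|B|>n/2$, call the complement of the largest such $B$ the \emph{support} of $u$. The vector $u_j$ has non-empty support of size at most $10$. For $1\le r\le n/40$, add up $r$ translates of $u_j$ with disjoint supports. The support of the sum is the union of these supports, because each summand is the sum minus the other summands. Replacing $u_j$ by this sum keeps $w$ good, as $C_j\not\le E_1$. The multiset of support sizes of the tensor factors belonging to the conjugates of $C_j$ is constant on $L$-orbits. So we obtain $\lfloor n/40\rfloor$ orbits of good vectors.
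\end{proof}

\begin{proof}[Proof of Theorem~\ref{thSets}]
For (i), take a system of imprimitivity with summands $W$ of least dimension. Then $H\le L\wr\Sym(\Gamma)$, where the group $L$ induced on $W$ is irreducible and primitive. Apply Proposition~\ref{propLin} and Theorem~\ref{thWreath}. One of the two orbits consists of non-zero vectors. For (ii), apply Theorem~\ref{thWreath} with $L=1$ and $|W|=2$. For (iii), take $L=1$ and $|W|=m^*+5$. Then every level is fine and $K_h=1$, so Lemma~\ref{lemTop} applies to the whole stabilizer.
\end{proof}

\section{Almost simple groups}

In product action we cannot repeat the same point in every coordinate, so we need a companion to \cite[Th.~1.1]{MS26} for two distinct points.

\begin{proposition}\label{propAS}
Let $X$ be an almost simple primitive group with socle $T$. There are distinct points $\alpha,\beta$ such that $\dll(T_{\alpha,\beta})$ is bounded.
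\end{proposition}
\begin{proof}
Let $Y=T_\alpha$. We look for $g\in T\setminus Y$ such that $S=Y\cap Y^g$ has bounded $\dll$. Note that $C_Y(g)\le S$. We may assume that $T$ is $\Alt(n)$ or classical of dimension $n$, with $n$ large, since otherwise $\lambda(T)$ is bounded.

Let $T=\Alt(n)$. If $X_\alpha$ is primitive on $n$ points, then $X$ has a base of size $2$ for $n>12$ \cite{BGS11}. Otherwise $Y$ is the stabilizer of a subset or of a partition. Let $t$ be the number of parts ($t=2$ for a subset), and let $g$ be a $3$-cycle outside $Y$. Then $S$ contains a natural subgroup of corank at most $3$ in the alternating group of each large part. If $t$ is large, it also induces at least $\Alt(t-3)$ on the parts. Lemmas~\ref{lemAmple} and~\ref{lemNat} bound $\dll$ for both the kernel and the image of the action of $S$ on the parts.

Let $T$ be classical over $\F_q$, with natural module $V$. We use Aschbacher's theorem and the description of the geometric classes in \cite[Ch.~4]{KL90}. In class $\mathscr S$, the group $X$ has a base of size $2$ for large $n$ \cite[Th.~1]{BGS14}. In $\mathscr C_6$, and in $\mathscr C_7$ with at least three tensor factors, $\log_q|Y|=O(n^{2/3}\log n)$. Proper subgroups of $T$ have index at least $q^{n/2}$ \cite[Th.~5.2.2]{KL90}. So at most $|Y|^2|T|q^{-n/2}<|T|$ elements $g$ conjugate a non-trivial element of $Y$ into $Y$, and we can take $S=1$.

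Recall that $T$ is generated by long root elements. For such an element $g$, the map $g-1$ has rank at most $2$. So $g$ commutes with every linear map fixing two suitable vectors and two suitable linear functionals. In any classical group of large dimension, boundedly many vectors and functionals are fixed by a natural subgroup of bounded corank. If $Y$ is of type $\Sp_{n-2}(q)$, the stabilizer of a non-singular vector, take a long root element $g\notin Y$. Then $S$ contains a natural subgroup of $T$ of bounded corank, and we are done by Lemmas~\ref{lemAmple} and~\ref{lemNat}.

In the remaining cases, let $Y_0$ be the kernel of $Y$ on the $t$ summands if the class is $\mathscr C_2$, and let $Y_0=Y$ otherwise. The group $Y_0$ contains the images of commuting classical groups $\Omega(V_j)$, which we call its \emph{factors}. In the parabolic case they lie in a Levi subgroup, and the unipotent radical has class at most $2$. The factors of large dimension, together with this radical if present, generate a normal subgroup $M$ with $\lambda(Y_0/M)$ bounded. By Lemmas~\ref{lemAmple} and~\ref{lemNat}, it suffices to find $g\notin Y$ that centralizes a natural subgroup of bounded corank in each large factor. For $\mathscr C_2$ with $t$ large, we also need $C_Y(g)$ to induce at least $\Alt(t-20)$ on the summands.

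\begin{itemize}
\item $\mathscr C_1,\mathscr C_2,\mathscr C_3,\mathscr C_8$: For each large factor, $V$ is the sum of a trivial module and at most two copies of $V_j$ or its dual, possibly twisted by a field automorphism or viewed over a subfield. So any long root element $g\notin Y$ centralizes a natural subgroup of bounded corank in it. For $\mathscr C_2$ with $t$ large, let $U$ be the sum of the first $20$ summands. The group $\Omega(U)$ is primitive on $U$, so we can choose $g$ inside it. Then $g$ also centralizes a group $\Alt(t-20)\le Y$ permuting the other summands.

\item $\mathscr C_4,\mathscr C_5$, and $\mathscr C_7$ with two tensor factors: Here $V=V_1\otimes V_2$, or $V$ is obtained from $V_1$ by extending scalars. Write $V_j=U_j\oplus U_j'$ with $\dim U_j=\min\{20,\dim V_j\}$, the sum being orthogonal if there is a form. Let $U$ be $U_1\otimes U_2$, or the span of $U_1$, with the complement determined by these decompositions. The group $\Omega(U)$ preserves no tensor decomposition of $U$, and cannot be written over a proper subfield modulo scalars. So it contains an element $g\notin Y$. Each $\Omega(U_j')$ is trivial on $U$ and preserves its complement, so it commutes with $g$.
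\end{itemize}
This covers all the classes.
\end{proof}

\section{Proof of Theorem~\ref{thMain}}

Let $G$ be a primitive group with point stabilizer $H$. By the O'Nan--Scott theorem \cite{LPS88}, either $G$ is of affine or twisted wreath type, or $G\le X\wr\Sym(t)$ in product action with $t\ge1$. In the last case $X$ is primitive of almost simple or simple diagonal type, and $G$ contains $\mathrm{soc}(X)^t$. Moreover $G$ is transitive on the coordinates, and we may assume that the stabilizer of a coordinate induces $X$ on it. Theorem~\ref{thWreath} always supplies two orbits, so we can choose the second point to be different from the first.

\subsection{Affine and twisted wreath types}

The affine case is Theorem~\ref{thSets}(i). In the twisted wreath case, the points form the regular socle $T^t$, on which $H$ acts by conjugation. The group $H$ is transitive on the factors, and $H\le L\wr\Sym(t)$, where the group $L$ induced on a factor satisfies $\Inn(T)\le L\le\Aut(T)$.

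The action of $L$ on $W=T$ is admissible, with an absolute constant, for $E=\Inn(T)$ and $D=L$. Indeed, the identity is good, and so is any element centralized by a standard subgroup. If $E_1=1$, then every element is good. If also $T=\Alt(n)$ with $n>6$, the elements of order $3$ give $\lfloor n/3\rfloor$ orbits. So Theorem~\ref{thWreath} applies.

\subsection{$X$ is of diagonal type}

Let $\mathrm{soc}(X)=T^k$. Then $X$ acts on the set $W$ of $k$-tuples over $T$, taken modulo left multiplication by the diagonal. The stabilizer $L$ of the trivial tuple satisfies $\Inn(T)\le L\le\Aut(T)\times\Sym(k)$. Its image $P$ in $\Sym(k)$ is primitive if $k>2$. Since $G=\mathrm{soc}(G)H$, the group $H\le L\wr\Sym(t)$ is transitive on the coordinates, with surjective projections to $L$. It remains to check admissibility.

For $1\ne s\in T$ and $1\le|\Delta|\le k/2$, let $[s,\Delta]$ be the point with entry $s$ on $\Delta$ and $1$ elsewhere. If $(\theta,\sigma)\in L$ maps $[s,\Delta]$ to $[s',\Delta']$, then $s^\theta=(s')^{\pm1}$, and $\Delta^\sigma$ is $\Delta'$ or its complement. Take $s$ centralized by a standard subgroup of $T$. There are three cases.
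\begin{itemize}
\item If $k\le m^*$, take $E=\Inn(T)$ and $D=L$. The trivial tuple and $[s,\{1\}]$ are good.
\item If $k>m^*$ and $P$ is a giant, then $\Alt(k)\le L$ because $\Out(T)$ is solvable. Take $E=\Inn(T)\times\Alt(k)$ and $D=L$. The same two points are good. If $\Alt(k)\not\le E_1$, then $\Delta$ can be arbitrary, which gives $\lfloor k/2\rfloor$ orbits.
\item Otherwise take $E=\Inn(T)$ and $D=L\cap\Aut(T)$. The subsets $\Delta$ of Lemma~\ref{lemReg} give at least $k\ge\mu(L/E)$ orbits of good points.
\end{itemize}
In each case, if $\Inn(T)\not\le E_1$ then $s$ can be arbitrary, which gives $\lfloor n/3\rfloor$ orbits when $T=\Alt(n)$ with $n>6$. So (A1) and (A2) hold with an absolute constant, and Theorem~\ref{thWreath} applies.

\subsection{$X$ is almost simple}

Let $T=\mathrm{soc}(X)$, and let $\alpha,\beta$ be as in Proposition~\ref{propAS}. Since $X_\alpha/T_\alpha$ is solvable, \cite[Th.~1.1]{MS26} gives $\dll(T_\alpha)\le\dll(X_\alpha)\le10$.

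The group $L=X/T$ acts on the $T$-orbits of ordered pairs of points. Let $W$ consist of the diagonal orbit and the $L$-images of $(\alpha,\beta)^T$. Then $L$ has two orbits on $W$, and the action is $3$-admissible with $E=1$ and $D=L$. Apply Theorem~\ref{thWreath} to $\bar G=G/T^t\le L\wr\Sym(t)$. We obtain $x\in W^t$, not diagonal in every coordinate, with $\dll(\bar G_x)$ bounded.

Now $x$ is an orbit of $T^t$ on ordered pairs of distinct points of the domain of $G$. Let $(\xi,\eta)$ be one of these pairs. The image of $G_{\xi,\eta}$ in $\bar G$ is exactly $\bar G_x$, and $G_{\xi,\eta}\cap T^t$ is a direct product of copies of $T_\alpha$ and $T_{\alpha,\beta}$. Therefore
$$\dll(G_{\xi,\eta})\le\dll(\bar G_x)+\max\{10,\dll(T_{\alpha,\beta})\},$$
which is bounded. This proves Theorem~\ref{thMain}. \qed

\end{document}
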